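\documentclass{amsart}
\usepackage{amssymb,mathtools,microtype}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\usepackage[capitalize]{cleveref}
\usepackage[margin=1.38in]{geometry}
\setenumerate[1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\crefname{atheorem}{Theorem}{Theorems}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\bA}{\mathbf{A}}\newcommand{\bC}{\mathbf{C}}\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}\newcommand{\bN}{\mathbf{N}}\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}\newcommand{\bR}{\mathbf{R}}\newcommand{\bZ}{\mathbf{Z}}
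\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\Lk}{\mathrm{Lk}}\newcommand{\Sing}{\mathrm{Sing}}\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\Conf}{\mathrm{Conf}}\newcommand{\con}{\mathrm{con}}
\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\Sym}{\mathrm{Sym}}\newcommand{\diag}{\mathrm{diag}}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\U}{\mathrm{U}}\newcommand{\Or}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator*{\colim}{colim}

\title{Galois symmetries of framed operads of little discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Galois actions on the $p$-completed framed little $d$-discs operads. In even dimensions at odd primes, and in dimension three at the prime $2$, they detect the Galois action on the pro-$p$ fundamental group of the thrice-punctured line. The same holds for unitary framings at all primes. We also determine which unstable Adams operations lift to the framed operad.
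\end{abstract}

\maketitle

The automorphisms of the profinitely completed operad $E_2$ of little $2$-discs form the Grothendieck--Teichm\"uller group \cite{Horel}, which contains the absolute Galois group of $\bQ$, and the same is true of its framed version \cite{BHR}. This rests on the fact that the spaces $E_2(k)$ classify braid groups. For $d\ge3$ the spaces $E_d(k)$ are simply connected, so one may ask how much of this symmetry is left. The question matters most for the operads $E_d^G$ with a tangential structure $G\subset\SO(d)$, which govern embedding calculus and factorisation homology for manifolds with $G$-structure. Horel, Krannich, and Kupers \cite{HKK} proved general facts about maps between these operads and between their localisations. This paper exhibits non-commutative Galois symmetries of them, and an obstruction at the prime $2$.

\begin{remark*}
We work with $\infty$-operads, and call one \emph{reduced} if its spaces of colours and of nullary and unary operations are contractible. A unital operad whose colours form an $\infty$-groupoid $B$ is the same as a functor from $B$ to reduced operads \cite[2.3.4.4]{HA}, and $E_d^G$ corresponds to the $G$-action on $E_d$ \cite[Section 2.1]{HKK}. We fix a prime $p$ and write $L$ for Bousfield--Kan $p$-completion. For $d\ge3$ and connected $G$, completing the spaces of operations gives an operad $LE_d^G$, corresponding to a functor $\theta$ on $LBG$ with value $LE_d$. An automorphism of $LE_d^G$ is thus a self-equivalence $\psi$ of $LBG$ together with an equivalence $\theta\simeq\theta\psi$. We say that it \emph{covers} $\psi$.
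\end{remark*}

The first result concerns Galois actions. Let $F\subset\bC$ be the maximal pro-$p$ extension of $\bQ(\mu_p)$ and put $\Gamma=\Gal(F/\bQ)$. Write $\chi\colon\Gamma\to\bZ_p^\times$ for the cyclotomic character, $c\in\Gamma$ for complex conjugation, and $\Gamma^+$ for the centraliser of $c$. Let $\rho$ be Ihara's outer action of $\Gamma$ on the pro-$p$ fundamental group of $M_{0,4}=\bP^1\setminus\{0,1,\infty\}$ \cite{Ihara}. Galois groups always act as discrete groups.

\begin{atheorem}\label{thm:A}
There is an action of
\begin{enumerate}
\item $\Gamma$ on $LE_{2n}^{\U(n)}$, for $n\ge2$ and all $p$,
\item $\Gamma^+$ on $LE_{2n}^{\SO(2n)}$, for $n\ge2$ and odd $p$,
\item $\Gamma$ on $LE_3^{\SO(3)}$, for $p=2$.
\end{enumerate}
In each case, an element of $\ker(\chi)$ that acts by an automorphism homotopic to the identity lies in $\ker(\rho)$.
\end{atheorem}

\begin{corollary*}
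In these cases $\pi_0\Aut(LE_d^G)$ contains a non-abelian free group.
\end{corollary*}

The second result explains the restrictions on $p$. An \emph{unstable Adams operation of degree $\lambda\in\bZ_p^\times$} is a self-equivalence of $LBG$ which extends, up to homotopy, multiplication by $\lambda$ on the completed classifying space of a maximal torus. For $G=\SO(d)$ these exist for all $p$ and $\lambda$, and they preserve the completed universal sphere bundle. This is Sullivan's unstable Adams conjecture \cite{Sullivan}. That bundle is the arity two part of $\theta$, and the statement for the whole operad is different:

\begin{atheorem}\label{thm:B}
Let $d\ge3$ and $\lambda\in\bZ_p^\times$. Some automorphism of $LE_d^{\SO(d)}$ covers an unstable Adams operation of degree $\lambda$ if and only if $p$ is odd, or $d=3$, or $\lambda=\pm1$.
\end{atheorem}

\begin{remark*}We comment on earlier work.
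\begin{enumerate}
\item Boavida de Brito and Horel \cite{BH} let the Grothendieck--Teichm\"uller group act on the completion of the unframed operad $E_d$, by the cyclotomic character in arity two. Together with Cirici, they proved rational equivariant formality \cite{BCH}. For framings by the circle there are log-geometric models, due to Vaintrob \cite{Vaintrob} for $d=2$ and to Lindstr\"om \cite{Lindstrom} for even $d$.
\item The existence of the action in case (i) of \cref{thm:A} is to be expected from such models. The main points are that the actions detect $\rho$, and that they exist in cases (ii) and (iii), where $G$ preserves no complex structure. In case (iii) we view $\bR^3$ as the cone on $\bP^1$.
\item Obtaining Adams operations from Galois conjugation is Sullivan's idea. Our passage from stratified spaces to operads, and our treatment of products, follow Boavida de Brito and Weiss \cite{BW1,BW2}. The braid computation in \cref{sec:B} is a special case of Drinfeld's hexagon equation \cite{Drinfeld}.
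\end{enumerate}
\end{remark*}

\section{Links and their Galois symmetries}

Operadic composition is not given by maps of varieties, so we encode it in the links of the diagonals in $(\bR^d)^I$.

\subsection{Links}
A \emph{stratified space} is a continuous map $X\to P$ to a finite poset, whose closed subsets are the downward closed ones. We assume that $X$ is a locally compact semialgebraic set with semialgebraic strata $X_q$. For a simplex $\sigma=(q_0\le\dots\le q_m)$ of the nerve $NP$, let $\Lk(X)_\sigma$ be the space of maps $\Delta^m\to X$ which send a point into $X_{q_j}$ if its last non-zero barycentric coordinate is the $j$th. These form a simplicial space $\Lk(X)$ over $NP$, and $\Lk$ preserves finite products. Discarding the topology gives a simplicial set $\Sing_P(X)$.

A simplicial object \emph{over $NP$} in a cocomplete $\infty$-category is a contravariant functor $Y$ on the category of simplices of $NP$. We set
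\[(\Lambda Y)_\sigma=\colim_\tau Y_\tau,\]
where $\tau$ runs over the simplices whose set of vertices contains that of $\sigma$. This is natural in $Y$ and $P$, and preserves colimits. Deleting the other vertices of $\tau$ shows by cofinality that, for $\sigma=(q_0<\dots<q_m)$,
\begin{equation}\label{equ:multi}
(\Lambda Y)_\sigma\simeq\big|(a_0,\dots,a_m)\mapsto Y_{(q_0^{a_0+1},\dots,q_m^{a_m+1})}\big|,
\end{equation}
where exponents indicate repetition. So $Y\simeq\Lambda Y$ if the degeneracies of $Y$ are equivalences, as they are for $\Lk(X)$.

A map is a \emph{link equivalence} if $\Lambda$ turns it into an equivalence. The functor $\Lambda$ is left Kan extension along the functor that takes a simplex to its set of vertices. By transitivity of Kan extensions, a link equivalence over $NP$ remains one over $NQ$ for any map of posets $P\to Q$.

Douteau and Waas \cite[Theorems 1.1, 1.3, 1.4]{DW} prove that the unit $K\to\Sing_P|K|$ is a link equivalence for every simplicial set $K$ over $NP$. Every $X$ as above is of the form $|K|$: take the barycentric subdivision of a locally finite triangulation adapted to the strata \cite{Loj}.

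\begin{lemma}\label{lem:coarsen}
The map $\Sing_P(X)\to\Lk(X)$ is a link equivalence. For a map of posets $P\to Q$, the map $\Lk(X\to P)\to\Lk(X\to Q)$ is a link equivalence over $NQ$.
\end{lemma}

\begin{proof}
Let $X^{[a]}$ be the space of maps from $\Delta^a$ into a single stratum. Then $\Lk(X)$ is the realisation of $[a]\mapsto\Sing_P(X^{[a]})$, and $X\to X^{[a]}$ is a stratified homotopy equivalence. This gives the first claim. For the second, both sides receive compatible link equivalences from a triangulation $K$.
\end{proof}

\subsection{Links in terms of sheaves}
All chains and cochains have coefficients in $\bF_p$. Let $\cX$ be either the topos of a topological space with its usual points, or the \'etale topos of an $F$-variety $X$ with all morphisms of schemes $\mathrm{Spec}(\bC)\to X$ as points. The Godement monad $\cG=\prod_xx_*x^*$ gives a cosimplicial commutative ring $H^0(\cX;\cG^{\bullet+1}\bF_p)$, which is natural in morphisms of topoi that respect the chosen points.

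A stratification splits $\cG$ as a product $\prod_q\cG_q$. This splits the ring in degree $m$ into the factors $H^0(\cX;\cG_{q_0}\cdots\cG_{q_m}\bF_p)$, which vanish unless $q_0\le\dots\le q_m$. So we have a simplicial object over $NP$ in the opposite of the $\infty$-category of $E_\infty$-$\bF_p$-algebras. Let $\cR(\cX)$ be the result of applying $\Lambda$ to it.

Write $i_q$ for the inclusion of a stratum and $M_q=R(i_q)_*i_q^*$. The functor $\cG_q^{\bullet+1}$ is exact and computes $M_q$ by injective resolutions, so \eqref{equ:multi} gives
\begin{equation}\label{equ:sheaf}
\cR(\cX)_{(q_0<\dots<q_m)}\simeq C^*(\cX;M_{q_0}\cdots M_{q_m}\bF_p).
\end{equation}

\begin{lemma}\label{lem:sheaf}\
\begin{enumerate}
\item There is an equivalence $\cR(X)\simeq C^*\Lk(X)$, natural in the stratified space $X\to P$.
\item Let $f\colon X'\to X$ be a proper semialgebraic map over $P$ that is a homeomorphism over the complement of a closed semialgebraic subset $Y$. Then $C_*\Lk(X)$ is the pushout of $C_*\Lk(Y)\leftarrow C_*\Lk(f^{-1}Y)\to C_*\Lk(X')$.
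\end{enumerate}
\end{lemma}

\begin{proof}
The Godement ring of the poset $[k]$, viewed as a topological space, is the ring of functions on $N[k]$. Taking limits over the simplices $s\colon\Delta^k\to X$ of $\Sing_P(X)$, we get natural maps
\[\cR(X)\lra\lim_s\cR(\Delta^k)\longleftarrow\lim_s\cR([k])\simeq C^*\Lambda\Sing_P(X)\simeq C^*\Lk(X).\]
To see that $\cR([k])\to\cR(\Delta^k)$ is an equivalence we may assume $P=[k]$. Then each sheaf $M_{q_0}\cdots M_{q_m}\bF_p$ on $\Delta^k$ is the constant sheaf on a face, and the claim is clear.

By this and the theorem of Douteau and Waas, the middle limit does not change if we restrict to the simplices of a triangulation. The constant sheaf on $X$ is the locally finite limit of the constant sheaves on these simplices. The functors $M_q$ commute with such limits and with pushforward along closed inclusions, so the first map is an equivalence as well.

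For (ii), proper base change shows that the constant sheaf on $X$ is the pullback of the derived pushforwards of the constant sheaves on $Y$, $X'$, and $f^{-1}Y$. It also shows that proper pushforwards commute with $M_q$. Now use \eqref{equ:sheaf} and (i).
\end{proof}

\subsection{The Galois action}

\begin{definition}
A stratified quasi-projective $\bQ$-variety $X$ is \emph{admissible} if it has a finite family of smooth closed subvarieties, containing $X$ and closed under intersections, such that
\begin{enumerate}
\item each stratum is obtained from one member by removing some members, and
\item $\Gal(\overline\bQ/\bQ(\mu_p))$ acts unipotently on the mod $p$ cohomology of each member.
\end{enumerate}
\end{definition}

Finite products of admissible varieties are admissible. Let $\Pi(I)$ be the poset of partitions of a finite set $I$, with finer partitions being larger. We always stratify a power $M^I$ over $\Pi(I)$, by recording which coordinates agree. Then $(\bA^k)^I$ and $(\bP^1)^I$ are admissible. So are, with a single stratum, their open strata, the groups $\GL_k$, $\PGL_2$, and $\mu_p$, finite constant groups, and $M_{0,4}$. In all these cases the cohomology is an iterated extension of Tate twists.

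We regard $C_*$ as a functor from spaces to $E_\infty$-coalgebras over $\bF_p$. It preserves colimits and finite products, and products of coalgebras commute with colimits. A coalgebra over $C_*S$, for a set $S$, is the same as an $S$-indexed family of coalgebras, so it can be pulled back along maps of sets.

\begin{proposition}\label{prop:galois}
The group $\Gamma$ acts on $C_*\Lk(X(\bC))$, as a simplicial coalgebra over $NP$, naturally in the admissible variety $X\to P$. The action of $\Gamma^+$ extends naturally to an action of $\Gamma^+\times C_2$ in which $C_2$ acts by complex conjugation on $X(\bC)$.
\end{proposition}

\begin{proof}
The group $\Gamma$ acts on the scheme $X_F$, and hence on $\cR(X_F)$. We show that $\cR(X_F)\to\cR(X(\bC))$ is an equivalence. The cohomology groups involved are finite-dimensional, so the first claim then follows by dualising \cref{lem:sheaf}.

Consider the thick subcategory of the derived category of $X_F$ generated by the constant sheaves on the members. It is stable under $i_*i^*$ for the inclusion $i$ of a member. By purity and $\mu_p\subset F$ it is also stable under $i_*Ri^!$. Hence it is stable under $Rj_*j^*$ for the complement $j$ of a member, and so under each $M_q$. The functors $M_q$ commute with pullback to $X(\bC)$ by the comparison theorem \cite[Expos\'e XVI]{SGA4}. By \eqref{equ:sheaf} it thus suffices to show that $H^*(Z_F)\cong H^*(Z(\bC))$ for each member $Z$.

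The group $\Gal(\overline\bQ/F)$ has no non-trivial $p$-quotient. So it acts trivially on $H^*(Z_{\overline\bQ})$, and its first mod $p$ cohomology vanishes. Its $p$-cohomological dimension is at most one because $\mu_{p^\infty}\subset F$ \cite[II.3.3]{Serre}. Now apply the Hochschild--Serre spectral sequence.

For the second claim, let $C_2$ act on $X_F$ by $c$, and on the points $\mathrm{Spec}(\bC)\to X_F$ in addition by precomposition with conjugation. This commutes with $\Gamma^+$, and the morphism of topoi from $X(\bC)$ is $C_2$-equivariant.
\end{proof}

Consequently, suppose that a simplicial space is built from links of admissible varieties by colimits, finite products, and pullbacks along maps of simplicial sets. Then its chains inherit a Galois action, naturally in the input of the construction.

If $X$ is a space with degreewise finite mod $p$ homology, then
\begin{equation}\label{equ:mandell}
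LX\simeq\Map_{E_\infty}(C^*X,\overline\bF_p)
\end{equation}
naturally; see \cite[Appendix B]{Mandell} and \cite{Isaksen}. So an action on the coalgebra $C_*X$ gives one on $LX$. For an admissible variety with one stratum, we recover the usual action on its pro-$p$ \'etale homotopy type.

\subsection{From links to operads}
For $G\subset\SO(d)$, consider
\[\cF_d^G(I)=\Lk\big((\bR^d)^I\big)_{hG}.\]
This is a simplicial space over $N\Pi(I)$ which depends contravariantly on the finite set $I$. We call such an object a \emph{diagram}. It has $\cF_d^G(\varnothing)=BG$, and its value at the discrete partition of $I$ is $\Conf_I(\bR^d)_{hG}$.

\begin{proposition}\label{prop:operad}
Let $d\ge3$ and let $G$ be connected. A group action on the diagram of coalgebras $C_*\cF_d^G$ induces an action on $LE_d^G$. On the spaces $L(\Conf_I(\bR^d)_{hG})$ it agrees with the action given by \eqref{equ:mandell}.
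\end{proposition}

\begin{proof}
The simplicial space $\Lk((\bR^d)^I)$ is the complete Segal space of the exit path category $\mathrm{Ex}(I)$ of $(\bR^d)^I$. Each $\Lk((\bR^d)^I)_\sigma$ is equivalent to a product of configuration spaces of $\bR^d$, so it is simply connected and of finite type. By \eqref{equ:mandell} the group acts on $L\cF_d^G$. By the fibre lemma \cite[II.5.1]{BK}, the map $L\cF_d^G(I)\to LBG$ has fibre $L\Lk((\bR^d)^I)$.

The configuration category $\con(\bR^d)$ of \cite[Section 3]{BW1} is obtained as follows. Form the cartesian fibration over finite sets classified by $I\mapsto\mathrm{Ex}(I)^{\mathrm{op}}$, and take the full subcategory on the objects lying over discrete partitions. In \cite[Section 7]{BW1}, a category $\con(\mathcal O)$ over finite sets is also attached to each reduced operad $\mathcal O$. Its spaces of simplices are products of spaces of operations. This functor is fully faithful \cite[Theorem 7.5]{BW1}, and passing to the centres of discs gives an $\Or(d)$-equivariant equivalence $\con(E_d)\simeq\con(\bR^d)$.

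The pullback squares that occur in the Segal conditions for $\mathrm{Ex}(I)$, and in forming the nerve of $\con(\bR^d)$, have products of configuration spaces at all corners. So they are preserved by $L$. The same recipe therefore applies to the completed links, and it yields $\con(LE_d)$.

Applying it to the fibres of $L\cF_d^G\to LBG$ and using full faithfulness, we obtain a functor from $LBG$ to reduced operads, together with a group action on this pair. The functor extends the $G$-action on $LE_d$, by the map $\cF_d^G\to L\cF_d^G$. So the associated operad is $LE_d^G$.
\end{proof}

\section{Construction of the actions}\label{sec:actions}

In each construction below, the classifying space of a maximal torus maps to $BG$ through $B\bG_m^r$, compatibly with the Galois action on chains. Hence an element $\gamma$ covers an unstable Adams operation of degree $\chi(\gamma)$.

\subsection{Unitary framings}\label{sec:unitary}
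The diagram $\cF_{2n}^{\U(n)}$ is the realisation of the links of the simplicial admissible variety $\GL_n^\bullet\times(\bA^n)^I$. By \cref{prop:galois,prop:operad}, the group $\Gamma$ acts on $LE_{2n}^{\U(n)}$ for $n\ge2$.

\subsection{Orthogonal framings at odd primes}\label{sec:odd}
The idea is that, mod $p$, real vector spaces are obtained from complex ones by trivialising conjugation compatibly with direct sums.

\begin{proposition}\label{prop:odd}
For odd $p$ and $d\ge3$, the group $\Gamma^+$ acts on $C_*\cF_d^{\SO(d)}$. For $d=2n$, the map from $C_*\cF_{2n}^{\U(n)}$ is equivariant.
\end{proposition}

\begin{proof}
Extend the functor $X\mapsto(\Lk(X(\bC))\to NP)$ by colimits to presheaves of spaces on admissible varieties. The extension preserves finite products, and \cref{prop:galois} extends with it. The presheaf of action groupoids $\coprod_{k\ge0}(\bA^k)^I/\!/\GL_k$ is symmetric monoidal under block sum, which acts on partitions by common refinement. Its image is a map of commutative monoids
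\[U(I)=\coprod_{k\ge0}\Lk\big((\bC^k)^I\big)_{h\GL_k(\bC)}\lra\bN\times N\Pi(I),\]
natural in $I$. Conjugation gives a $C_2$-action on $U$. The group $\Gamma^+$ acts on the $C_2$-equivariant commutative monoid $C_*U$, over the trivial action on $\bN\times N\Pi$.

Form the bar construction $E_\bullet C_2\otimes_{C_2}U$ in commutative monoids. Its object of $m$-simplices is a product of copies of $U$ indexed by $C_2^m$. Let $B_\bullet$ be its part of total rank $n$, viewed over $N\Pi$ by common refinement. Passing to underlying real vector spaces is a $C_2$-invariant map of commutative monoids, so the realisation $B=|B_\bullet|$ comes with a map
\begin{equation}\label{equ:real}
B(I)\lra\Lk\big((\bR^{2n})^I\big)_{h\GL_{2n}(\bR)}.
\end{equation}

There is a simplicial map from $B_\bullet$ to the nerve of $C_2$, which sends the summand with ranks $(k_g)_{g\in C_2^m}$ to $\prod_gg^{k_g}$. Let $\widetilde B$ be the realisation of the pullback of $E_\bullet C_2$ along this map. It is a double cover of $B$, and $\Gamma^+$ acts on $C_*\widetilde B$, commuting with the deck transformations.

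This double cover is the orientation cover of the bundle classified by $B(\varnothing)\to B\Or(2n)$. Indeed, $B_0(\varnothing)=B\U(n)$ is simply connected, so $\pi_1B(\varnothing)$ is generated by the components of $B_1(\varnothing)$. The loop given by ranks $(k_1,k_c)$ conjugates $k_c$ coordinates, so it changes the orientation by $(-1)^{k_c}$. From \eqref{equ:real} we therefore obtain maps of diagrams
\begin{equation}\label{equ:two}
\widetilde B(I)\lra\cF_{2n}^{\SO(2n)}(I)\quad\text{and}\quad\big(\widetilde B(I)\times\Lk(\bR^I)\big)_{hC_2}\lra\cF_{2n+1}^{\SO(2n+1)}(I).
\end{equation}
In the second, $C_2$ acts on $\bR$ by sign, and we use the homomorphism $A\mapsto A\oplus\det(A)$. The group $\Gamma^+$ acts on the chains of both sources, trivially on the factor $\Lk(\bR^I)$. It remains to show that both maps become mod $p$ homology equivalences after applying $\Lambda$.

First let $I=\varnothing$. Put $H=H_*(B\U(1))$, and let $H^\pm$ be the eigenspaces of conjugation. They are concentrated in degrees $4i$ and $4i+2$ respectively. Since $H_*(B\U(k))=\Sym^kH$, the skeletal spectral sequence for $B(\varnothing)$ starts with the simplicial vector space
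\[\Sym^n\big(H\otimes_{C_2}\bF_p[E_\bullet C_2]\big).\]
As $p$ is odd, the argument of $\Sym^n$ is simplicially homotopy equivalent to the constant object $H^+$. With coefficients in the sign system of the double cover, $H$ is replaced by its sign twist, and $H^+$ by $H^-$. Thus
\[H_*(B(\varnothing))\cong\Sym^nH^+\quad\text{and}\quad H_*(\widetilde B(\varnothing))\cong\Sym^nH^+\oplus\Sym^nH^-.\]
These have the same Poincar\'e series as $H_*(B\SO(2n+1))$ and $H_*(B\SO(2n))$ respectively. Both maps in \eqref{equ:two} are surjective on homology, because the classifying space of a maximal torus factors through them. So they are isomorphisms on homology.

Now let $I$ be arbitrary. A point of $B_m(\varnothing)$ is a family $(W_g)$ of complex vector spaces. On the fibre over it, \eqref{equ:real} is the map
\[\textstyle\prod_g\Lk(W_g^I)\lra\Lk\big((\bigoplus_gW_g)^I\big).\]
This is a link equivalence by \cref{lem:coarsen}, and so is its analogue with an additional factor $\bR$. Since $\Lambda$ preserves colimits and colimits of spaces are universal, $\Lambda$ turns each source in \eqref{equ:two} into the pullback of the target along the map for $I=\varnothing$. That map is a mod $p$ homology equivalence to a simply connected space, so the Serre spectral sequence finishes the argument.

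The last claim holds because the map from $\cF_{2n}^{\U(n)}$ is induced by $B_0\to\widetilde B$.
\end{proof}

\subsection{Dimension three}\label{sec:three}
Let $M=\bP^1(\bC)$, and identify $\bR^3$ with the open cone $M\times[0,\infty)/M\times\{0\}$. Then $\PGL_2(\bC)$ acts on $\bR^3$ by homeomorphisms, extending the linear action of its maximal compact subgroup $\SO(3)$. Put $\cP(J)=\Lk(M^J)_{h\PGL_2(\bC)}$. The group $\Gamma$ acts on $C_*\cP$, as in \cref{sec:unitary}.

\begin{proposition}\label{prop:three}
For all $p$, the group $\Gamma$ acts on $C_*\cF_3^{\SO(3)}$. The inclusion of the unit sphere induces a map $C_*\cP\to C_*\cF_3^{\SO(3)}$ whose components at discrete partitions are equivariant.
\end{proposition}

\begin{proof}
Stratify $[0,\infty)^I$ by the relative order of $0$ and the coordinates $t_i$, and let $\Omega(I)$ be the poset of faces. The strata are convex, so $\Lk([0,\infty)^I)\to N\Omega(I)$ is an equivalence. For a face $\omega$, let $J(\omega)\subset I$ be the set of coordinates that are non-zero on it. Define
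\[D(I)_m=\coprod_{\omega_0\le\dots\le\omega_m}\cP(J(\omega_m))_m.\]
Face maps that omit $\omega_m$ use the projections $M^{J(\omega_m)}\to M^{J(\omega_{m-1})}$.

We map $D(I)$ to $N\Pi(I)$ as follows. At the $j$th vertex, two indices $i,i'$ are in the same block if $t_i=t_{i'}$ on $\omega_j$, and either this coordinate vanishes or $i,i'$ are in the same block of the $j$th partition of $J(\omega_m)$. This is natural in $I$. The diagram $D$ is built from $\cP$ by coproducts, so $\Gamma$ acts on $C_*D$.

Replacing $N\Omega(I)$ by $\Lk([0,\infty)^I)$, the rule $(x,t)\mapsto(t_ix_i)_{i\in I}$ defines a map of diagrams
\[D(I)\lra\Lk\big((\bR^3)^I\big)_{h\PGL_2(\bC)}\simeq\cF_3^{\SO(3)}(I).\]
It suffices to show that this is a mod $p$ homology equivalence after applying $\Lambda$. We may check this before taking homotopy orbits.

Let $X_k\subset(\bR^3)^I$ consist of the tuples with at most $k$ non-zero entries, and let $D_k\subset D(I)$ be the part where $|J(\omega_m)|\le k$. Write $\partial_J\subset[0,\infty)^J$ for the union of the coordinate faces. The map
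\[\coprod_{|J|=k}M^J\times[0,\infty)^J\lra X_k\]
is proper, because $M$ is compact. It is a homeomorphism away from $X_{k-1}$, and the preimage of $X_{k-1}$ is $\coprod M^J\times\partial_J$. Likewise, $D_k$ is obtained from $D_{k-1}$ by attaching $\coprod\Lk(M^J)\times\Lk([0,\infty)^J)$ along $\coprod\Lk(M^J)\times\Lk(\partial_J)$. The attached pieces are compared by \cref{lem:coarsen}, so the claim follows from \cref{lem:sheaf}(ii) by induction on $k$.

The last statement follows by restricting to the face on which all $t_i$ are equal and non-zero.
\end{proof}

\section{\cref{thm:A}}

The actions in \cref{thm:A} are those of \cref{sec:actions}. To detect them, we use homotopy fixed points to recover fundamental groups from simply connected spaces. We need two results. Let $A$ be a finite abelian $p$-group.
\begin{enumerate}
\item If $X$ is a finite $A$-complex, then $L(X^A)\to(LX)^{hA}$ is an equivalence. This is the Sullivan conjecture \cite{Carlsson,Lannes}.
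\item Let $A$ be a subgroup of a compact Lie group $K$, with centraliser $Z$, and let $\pi_0K$ be a $p$-group. Then $LBZ\to\Map(BA,LBK)$ is an equivalence onto the component of the inclusion \cite{DZ,JMO}.
\end{enumerate}
Configuration spaces are equivariantly finite, by the Fulton--MacPherson compactification.

\begin{lemma}\label{lem:smith}
In the situation of (ii), let $X$ be a $K$-manifold of finite $A$-homotopy type. Assume that $X^A$ is connected and that $\pi_0Z$ is a $p$-group, and put $W=(X^A)_{hZ}$. Then the map $BA\times W\to X_{hK}$ induced by multiplication $A\times Z\to K$ is adjoint to an equivalence of $LW$ with a component of $\Map(BA,L(X_{hK}))$.
\end{lemma}

\begin{proof}
By the fibre lemma, $L(X_{hK})\to LBK$ has fibre $LX$, and $LW\to LBZ$ has fibre $L(X^A)$. So the map in question is a map of fibre sequences, which is given by (ii) on the bases and by (i) on the fibres.
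\end{proof}

\begin{proof}[Proof of \cref{thm:A}]
We first choose $K$, $X$, and $A$.

In cases (i) and (ii) of the theorem, let $K=G$ and $X=\Conf_3(\bC^n)$, and let $A=\mu_p^{n-1}$ act on the last $n-1$ coordinates. Its centraliser is the maximal torus $\U(1)^n$; for $G=\SO(2n)$ this uses that $p$ is odd. We have $X^A=\Conf_3(\bC)$. The function $(z_3-z_1)/(z_2-z_1)$ is the first component of an equivalence
\[W\simeq M_{0,4}(\bC)\times B\U(1)^{n-1}.\]

In case (iii), let $V=\{z\mapsto\pm z^{\pm1}\}$ be the Klein four-group, which lies in both $\PGL_2(\bQ)$ and $\SO(3)$. Let $X=\Conf_V(\bR^3)$ be the space of configurations labelled by the set $V$. Let $K=\SO(3)\times V$, where the second factor translates the labels, and let $A\cong V$ be the diagonal subgroup. Then $Z=V\times V$. A point of $X^A$ is the orbit of a vector with trivial stabiliser in $V$, so
\[X^A\cong Y(\bC)\times(0,\infty)\quad\text{for}\quad Y=\bP^1\setminus\{0,\infty,\pm1,\pm i\}.\]
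The $\bQ$-variety $Y$ is admissible since $p=2$. The function $(z^2+z^{-2}+2)/4$ identifies $Y/V$ with $M_{0,4}$, and it is the first component of an equivalence
\[W\simeq M_{0,4}(\bC)\times BV.\]

In all cases, $W$ and $BA$ are realisations of simplicial admissible varieties, and the map $W\to M_{0,4}(\bC)$ is induced by a morphism of these. The map $BA\times W\to X_{hK}$ is also induced by such a morphism. In case (ii) this is followed by the equivariant map of \cref{prop:odd}, and in case (iii) by that of \cref{prop:three}. So both maps are Galois equivariant after completion.

Suppose now that $\chi(\gamma)=1$ and that $\gamma$ acts on $LE_d^G$ by an automorphism homotopic to the identity. The space $L(X_{hK})$ is obtained functorially from the operad: take the colimit over $LBG$ of the operations of the relevant arity, and in case (iii) also the homotopy orbits by $V$. So $\gamma$ acts on $L(X_{hK})$ by a map homotopic to the identity. It does so on $BA$ too, because $\chi(\gamma)=1$.

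It follows that the map $LW\to\Map(BA,L(X_{hK}))$ is homotopic to its precomposition with $\gamma$. By \cref{lem:smith}, the element $\gamma$ acts on $LW$ by a map homotopic to the identity. It therefore acts by an inner automorphism on $\pi_1LW$, and hence on the quotient $\pi_1L(M_{0,4}(\bC))$. This quotient is the pro-$p$ fundamental group of $M_{0,4}$, with the outer action $\rho$.
\end{proof}

\begin{proof}[Proof of the Corollary]
Filter $\rho(\ker\chi)$ by the action on the nilpotent quotients of the fundamental group. By work of Hain--Matsumoto \cite{HM} and Brown \cite{Brown}, the associated graded Lie algebra, tensored with $\bQ_p$, is free on generators $e_3,e_5,e_7,\dots$ in the indicated degrees. Complex conjugation acts in degree $m$ by $(-1)^m$.

Choose $\gamma_1,\gamma_2\in\ker(\chi)$ whose leading terms are non-zero multiples of $[e_3,e_5]$ and $[e_3,e_7]$. For odd $p$ we can choose them in $\Gamma^+$, since taking $C_2$-invariants preserves surjections of pro-$p$ groups. The two leading terms generate a free Lie algebra, so no non-trivial word in $\gamma_1$ and $\gamma_2$ lies in $\ker(\rho)$. Now apply \cref{thm:A}.
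\end{proof}

\section{\cref{thm:B}}\label{sec:B}

The obstruction at the prime $2$ comes from the following rigidity of the inclusion of a line in a plane.

\begin{lemma}\label{lem:hexagon}
Let $p=2$, and let $\phi$ be an automorphism of the operad $LE_2$ under $E_1$. Then $\phi$ acts on $\pi_1LE_2(2)=\bZ_2$ by $\pm1$.
\end{lemma}

\begin{proof}
Consider the fundamental groupoids of $LE_2(k)$ with base points $E_1(k)\simeq\Sigma_k$. They form an operad in groupoids, on which $\phi$ acts fixing the objects. For $k\le3$ their morphisms are braids, with the pure braid groups completed at $2$.

The half twist $\beta$ in arity two is sent to $\beta^{2m+1}$ for some $m\in\bZ_2$. By $\Sigma_2$-equivariance, $\phi$ then acts on $\pi_1LE_2(2)$ by $2m+1$. Let $s_1,s_2$ be the standard generators of the braid group on three strands. Doubling the second strand of $\beta$ gives $s_1s_2$, and doubling that of $\beta^2$ gives $s_1s_2^2s_1$. Applying $\phi$ to the first of these identities yields
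\[(s_1s_2^2s_1)^m\,s_1s_2=s_1^{2m+1}s_2^{2m+1}.\]
For $x=s_1^2$ and $y=s_1s_2^2s_1^{-1}$ this reads $(yx)^m=x^my^m$.

The pure braid group is the product of its centre and the free group on $x$ and $y$. So the relation holds in the free pro-$2$ group on $x$ and $y$. Send $y$ and $x$ to the elementary matrices $1+e_{12}$ and $1+e_{23}$ in $\GL_3(\bZ_2)$. The upper right entries of the two sides are $m(m+1)/2$ and $0$. Hence $m$ is $0$ or $-1$.
\end{proof}

\begin{proof}[Proof of \cref{thm:B}]
We begin with existence. Degree $1$ is realised by the identity, and degree $-1$ by conjugation with $\diag(1,-1,1,-1,\dots)\in\Or(d)$. For $d=3$ we use \cref{prop:three,prop:operad} and the surjectivity of $\chi$.

For odd $p$ we use \cref{prop:odd,prop:operad}, and we need that $\chi(\Gamma^+)=\bZ_p^\times$. The group $\ker(\chi)$ is pro-$p$. So for $\gamma\in\Gamma$, the elements $c$ and $\gamma c\gamma^{-1}$ generate Sylow $2$-subgroups of $\ker(\chi)\rtimes\langle c\rangle$, and are therefore conjugate under $\ker(\chi)$. This means that $\gamma\in\ker(\chi)\,\Gamma^+$.

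Now let $p=2$, $d\ge4$, and $G=\SO(d)$. Suppose that an automorphism of $LE_d^G$ covers an unstable Adams operation $\psi$ of degree $\lambda$. Let $A'\subset G$ be the group of diagonal matrices with first entry $1$, and let $A\subset A'$ consist of those whose second entry is also $1$. Their fixed spaces in $\bR^d$ are a line and a plane respectively.

The binary operations form the completed universal sphere bundle over $LBG$. So $\psi$ preserves this bundle, and hence the Stiefel--Whitney classes. It is thus the identity on mod $2$ cohomology. Maps from $BA'$ to $LBG$ are determined up to homotopy by their effect on mod $2$ cohomology \cite{Lannes}, so the inclusion $\iota\colon BA'\to LBG$ satisfies $\psi\iota\simeq\iota$. A choice of homotopy, together with the equivalence $\theta\simeq\theta\psi$, gives an $A'$-equivariant automorphism $\phi$ of $LE_d$.

By the Sullivan conjecture, the map $(LE_d)^{hA'}\to(LE_d)^{hA}$ is the standard map $E_1\to LE_2$. So $\phi$ induces compatible automorphisms of $E_1$ and $LE_2$. The former is either the identity or the reversal. We may alter our homotopy by the element $\diag(-1,-1,1,\dots,1)$ of the centraliser of $A'$, so we may assume that it is the identity. By \cref{lem:hexagon}, the degree $\mu$ of $\phi$ on $(LE_d(2))^{hA}\simeq LS^1$ is $\pm1$.

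It remains to compare $\mu$ with $\lambda$. The component of $\iota|_{BA}$ in $\Map(BA,LBG)$ is $LBZ$, where $Z$ is the centraliser of $A$. The identity component $Z_0$ is $\SO(2)\times\SO(2)$ for $d=4$, and $\SO(2)$ for $d>4$. The first factor rotates the fixed plane. Write $H^*(LBZ_0;\bZ_2)$ as $\bZ_2[t,u]$ or $\bZ_2[t]$ accordingly, where $t$ is the Euler class of the fixed plane, and put $u=0$ in the second case. The Pontryagin classes restrict to
\[p_1=t^2+u^2\quad\text{and}\quad p_2=t^2u^2,\qquad\text{so}\qquad t^4-p_1t^2+p_2=0.\]

Postcomposition with $\psi$ and the chosen homotopy give a based self-equivalence of $LBZ$. Let $\psi_0$ be its lift to the universal cover $LBZ_0$. It is compatible with $\psi$ under evaluation, so $\psi_0^*p_i=\lambda^{2i}p_i$.

Taking fibrewise homotopy fixed points of the binary operations gives a fibration over $LBZ$ with fibre $LS^1$. This is the completed circle bundle of the fixed plane. Our automorphism induces a self-equivalence of this fibration which covers the one of $LBZ$ and has degree $\mu$ on the fibre. So $\psi_0^*t=\mu t$. Applying $\psi_0^*$ to the relation above, we find
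\[(\mu^2t^2-\lambda^2t^2)(\mu^2t^2-\lambda^2u^2)=0.\]
The second factor is non-zero, so $\lambda^2=\mu^2=1$.
\end{proof}

\begin{remark}We end with some variants and limitations.
\begin{enumerate}
\item The proof of the obstruction uses only operations of arity at most three. Since there is no obstruction for the sphere bundle, the Adams conjecture for little discs first fails for configurations of three points.
\item The same proof applies to $G=\Or(d)$ for all $d\ge3$, with $A'$ and $A$ now taken in $\Or(d)$. In particular, the $2$-adic Galois action on the framed little $3$-discs operad does not extend to the unoriented operad.
\item We have not determined the homotopy type of $\Aut(LE_d^G)$. Nor do we know whether the action of \cref{prop:odd} detects $\rho$ when $d$ is odd.
\end{enumerate}
\end{remark}

\end{document}
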